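# Scaling Limit for Noise-Sustained Structures in the Complex Ginzburg–Landau Equation

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

This paper concerns the creation of patterns by weak noise in an open flow. A rest state is *convectively unstable* if disturbances grow but are swept downstream faster than they spread. Without noise, such a system returns to rest at every fixed point. With very weak noise, it is observed to carry a pattern of full amplitude. Deissler [8] found this effect numerically in 1985 and called the pattern a *noise-sustained structure*. It has since been measured in Taylor–Couette flow [2, 19]; see [20] for a survey.

The standard model is the stochastic complex Ginzburg–Landau equation with drift,

$$dA=\big(\gamma A_{xx}-cA_x+\mu A-\lambda|A|^2A\big)dt+\epsilon\sum_j\sigma_j(x)\,dB_j(t),\qquad A(t,0)=A(t,\Lambda)=0. \tag{1.1}$$

Here $\gamma=1+i\alpha$, $\lambda=1+i\beta$, $c>0$, and the interval $(0,\Lambda)$ is long. The instability is convective for $0<\mu<\mu_a:=c^2/(4|\gamma|^2)$ and absolute for $\mu>\mu_a$.

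The problem is to describe the stationary solutions of (1.1) as $\epsilon\to0$. One asks whether a pattern survives, where it begins, which wave it selects, and how it gives way to a self-sustained oscillation near $\mu_a$. We prove the following.

1. For all $\alpha,\beta$ and $0<\mu<\mu_a$, the pattern survives. Its leading edge lies at distance $\kappa^{-1}(\log\frac1\epsilon+\frac14\log\log\frac1\epsilon)+O(1)$ from the inlet, with $\kappa$ explicit and with Gumbel fluctuations.
2. This noise-dominated state extends beyond $\mu_a$, where the coefficient $\frac14$ becomes $2$.
3. If $|\beta|\le\sqrt3$, or if $\mu$ is small, the whole front converges to a random translate and rotation of one profile. The wave behind it is explicit.
4. If $|\beta|\le\sqrt3$, the transition to self-sustained oscillation takes place at distance of order $|\log\epsilon|^{-2}$ above $\mu_a$, in a window of width of order $|\log\epsilon|^{-3}$. It is governed by a planar diffusion with a logarithmic nonlinearity.

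### 1.1 Background and Motivation

Babcock, Ahlers and Cannell [2] observed that the structure has a nearly steady amplitude and a noisy phase, and that the phase noise stops abruptly at the absolute instability boundary. Tsameret and Steinberg [19] observed that its upstream edge fluctuates in the convective regime and is at rest in the absolute regime.

The existing stochastic theory is mainly linear. Fluctuations of the linearized equation were computed by Deissler [9], by Swift, Babcock and Hohenberg [17], and by Lücke and Szprynger [13]. This literature predicts a logarithmic distance to the inlet and the dominance of the most amplified frequency. The nonlinear problem has been studied by formal arguments and simulation [8, 15, 18]. Avitabile, Desroches, Knobloch and Krupa [1] analyze a related model with a deterministic inlet value, and treat noise numerically.

Without noise and for $\mu$ slightly above $\mu_a$, Couairon and Chomaz [6] derived a front at distance of order $(\mu-\mu_a)^{-1/2}$. Goh and Scheel [12] constructed the corresponding fronts behind a moving trigger, and Goh and de Rijk [11] studied their spectral stability. We know of no previous limit theorem for noise-sustained states of the nonlinear equation (1.1).

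There is a finite-dimensional analogue. The time that a small noise diffusion needs to leave a saddle is a multiple of $\log\frac1\epsilon$, corrected by the logarithm of the modulus of a Gaussian variable (Day [7], Bakhtin [3]). Here distance plays the role of time. The new difficulty is that information also travels upstream. The saturated, possibly turbulent, pattern acts on the region where the noise is amplified. There is no maximum principle and no formula for the invariant measure.

We borrow three ideas. Exponentially weighted energy estimates were used for front speeds by Collet and Eckmann [5]. The monotonicity of the cubic term for $|\beta|\le\sqrt3$ is known; see Okazawa and Yokota [14]. The picture of a front as an absorbing boundary, which produces a shift $\pi^2/L^2$, appears in Brunet and Derrida [4].

### 1.2 A linear computation

The following heuristic explains the scales and is not used in the proofs. A time-harmonic signal at the inlet grows exponentially in $x$. For $\mu<\mu_a$ the fastest growing one is $e^{\kappa\bar\gamma x+i\alpha\mu t}$, where $\kappa$ is the smaller root of $|\gamma|^2\kappa^2-c\kappa+\mu=0$.

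At distance $x$, only a frequency band of width $x^{-1/2}$ matters. The amplitude is therefore about $\epsilon x^{-1/4}e^{\kappa x}|G|$, where $G$ is a complex Gaussian process with time scale $\sqrt x$. Define $L$ by $\epsilon e^{\kappa L}=L^{1/4}$. Then the amplitude reaches order one near $L-\kappa^{-1}\log|G|$.

Near $\mu_a$ this computation fails, because the influence of the front reaches back to the inlet.

### 1.3 Organization of the Paper

Sections 2 and 3 contain the setting and the theorems. In Section 4 we change coordinates and state three lemmas. The theorems are deduced from them in Section 5. The lemmas are proved in Sections 6 and 7.

## 2 Setting

The $B_j$ are independent two-sided complex Brownian motions with $\mathbf E|B_j(t)|^2=|t|$. The functions $\sigma_j$ do not depend on $\epsilon$ and satisfy

$$\mathcal Q(f):=\sum_j\Big|\int_0^\infty\sigma_jf\,dx\Big|^2\le C\|f\|_*^2,\qquad \|f\|_*=\|f\|_{L^1}+\|f\|_{L^2}. \tag{2.1}$$

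This covers space-time white noise and every noise with bounded spatial covariance, whether homogeneous or localized near the inlet. The positive constants $C,c_0$ do not depend on $\epsilon$ or $\Lambda$.

Let $W^\circ$ be the stationary solution of $dW^\circ=(\gamma W^\circ_{xx}-W^\circ)dt+\sum_j\sigma_jdB_j$ on $(0,\Lambda)$ with Dirichlet conditions. Section 6.1 shows that

$$\mathbf E\sup_{n\le x\le n+1}|W^\circ(t,x)|^4\le C\quad\text{for all }n. \tag{2.2}$$

A solution of (1.1) is an adapted process such that $A^\circ=A-\epsilon W^\circ$ belongs to $C(\mathbb R;L^2)\cap L^2_{loc}(\mathbb R;H^1_0)$ and

$$A^\circ_t=\gamma A^\circ_{xx}-cA_x+\mu A+\epsilon W^\circ-\lambda|A|^2A. \tag{2.3}$$

We call it *stationary* if the joint law of $A$ and the noise increments is invariant under time shifts and under multiplication by $e^{i\vartheta}$. The second invariance can always be arranged by inserting an independent uniform phase, which does not change $|A|$.

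By Young's inequality, for complex $u$ and $V$,

$$\operatorname{Re}\big(\lambda|u|^2u\,\overline{(u-V)}\big)\ge\tfrac1{16}|u-V|^4-C|V|^4. \tag{2.4}$$

With this inequality, the usual energy estimate and the Krylov–Bogolyubov argument give stationary solutions. The same estimate shows that every stationary solution has $\mathbf E(\|A^\circ\|_{H^1}^2+\|A^\circ\|_{L^4}^4)<\infty$. Our results hold for any choice of stationary solutions.

Put $\eta=c/(2|\gamma|^2)$. We consider three regimes. In each, $L=L_\epsilon$ is the largest solution of the equation in the table.

| Regime | $\mu$ | $\delta$ | $k$ | Equation for $L$ | Time scale $T$ |
|---|---|---|---|---|---|
| I | fixed in $(0,\mu_a)$ | $0$ | $\kappa$ | $\epsilon e^{kL}=L^{1/4}$ | $L^{1/2}$ |
| II | $\mu_a+\delta$ | $\theta/L^2$ | $\eta$ | $\epsilon e^{kL}=L^{2}$ | $L^2$ |
| III | $\mu_a+\delta$ | $\pi^2/L^2$ | $\eta$ | $\epsilon e^{kL}=sL^{3/2}$ | $L^3/(2\pi^2)$ |

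The numbers $\theta<\pi^2$ and $s>0$ are fixed. The equation $\epsilon e^{kL}=sL^p$ gives

$$kL=\log\tfrac1\epsilon+p\log\log\tfrac1\epsilon+\log(sk^{-p})+o(1).$$

The length $\Lambda=\Lambda_\epsilon$ is arbitrary, subject to $\Lambda-L\to\infty$.

Set $v=c-2k|\gamma|^2$, $\Omega=\alpha(\mu-2\delta)$ and $\mu_0=\lim_{\epsilon\to0}\mu$. In regime I we have $v>0$ and $v^2=4|\gamma|^2(\mu_a-\mu)$. In the other regimes $v=0$. For $y\le0$ and $x\ge0$ define

$$m(y)=1-e^{vy/\gamma},\qquad \psi(x)=v^{-1}(1-e^{-vx/\gamma})e^{-k\bar\gamma x}\qquad\text{in I},$$

$$m(y)=-y,\qquad \psi(x)=\gamma^{-1}xe^{-k\bar\gamma x}\qquad\text{in II and III}.$$

Let $m=0$ for $y>0$. We assume that $b^2:=\mathcal Q(\psi)>0$, which is automatic for white noise.

## 3 Main Results

Throughout, $x=L+y$. Define the envelope $u=u_\epsilon$ and the *healing length* $X_\epsilon$ by

$$A(t,L+y)=e^{k\bar\gamma y+i\Omega t}u(t,y),\qquad X_\epsilon(t,h)=\inf\{x:|A(t,x)|\ge h\}. \tag{3.1}$$

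For small $h>0$, let $y_h$ be the smallest solution of $e^{ky}|m(y)|=h$.

**Theorem 1.** *Let $\alpha,\beta$ be arbitrary. In each regime there are complex processes $G_\epsilon$, jointly stationary with $u$, such that $\log|G_\epsilon(0)|$ is tight and, for every $\rho>0$,*

$$\lim_{y\to-\infty}\limsup_{\epsilon\to0}\mathbf P\Big\{\Big|\frac{u(t,y)}{m(y)}-G_\epsilon(t)\Big|>\rho\Big\}=0, \tag{3.2}$$

$$\lim_{h\to0}\limsup_{\epsilon\to0}\mathbf P\Big\{\Big|X_\epsilon(t,h)-L-y_h+\frac1k\log|G_\epsilon(t)|\Big|>\rho\Big\}=0. \tag{3.3}$$

*In regimes I and II, $\tau\mapsto G_\epsilon(T\tau)$ has the law of the centered circular Gaussian process $G$ with*

$$\mathbf E\,G(\tau)\overline{G(0)}=\begin{cases}b^2\sqrt{\dfrac{v^3}{8\pi}}\;e^{-v^3\tau^2/8}&\text{in I},\\[2ex]\dfrac{b^2}{2\pi}\displaystyle\int_{\mathbb R}e^{i\omega\tau}\Big|\frac{S}{\sinh S}\Big|^2d\omega,\quad S^2=\frac{i\omega}\gamma-\theta,&\text{in II}.\end{cases} \tag{3.4}$$

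To identify the entire front we need a condition. Let $K_0=K_0(\alpha,\beta)$ be the constant of Lemma 5 below.

**Condition (∗).** Either $|\beta|\le\sqrt3$, or we are in regime I and $\mu<\mu_a/(1+3|\lambda|K_0)$.

The polynomial $(\beta-\alpha)q^2-cq-(\alpha+\beta)\mu_0$ takes the values $-2\alpha\mu_0\mp c\sqrt{\mu_0}$ at $q=\pm\sqrt{\mu_0}$. These have opposite signs, so it has exactly one root $q_*$ with $q_*^2<\mu_0$. Put $r_*=\sqrt{\mu_0-q_*^2}$.

**Theorem 2.** *Assume (∗). The equation*

$$\gamma\Phi''-v\Phi'=\lambda e^{2ky}|\Phi|^2\Phi \tag{3.5}$$

*has a deterministic solution $\Phi$ on $\mathbb R$, with $\Phi/m\to1$ at $-\infty$, that has the following properties.*

1. *The function $P(y)=e^{ky}|\Phi(y)|$ increases strictly from $0$ to $r_*$. The local wave number $\partial_y\arg(e^{k\bar\gamma y}\Phi)$ tends to $q_*$ as $y\to+\infty$.*
2. *Put $\Phi_g(y)=g\,\Phi(y+k^{-1}\log|g|)$. Then $u(t,\cdot)-\Phi_{G_\epsilon(t)}\to0$ locally uniformly, in probability.*
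3. *For every $h\in(0,r_*)$,*
$$X_\epsilon(t,h)-L-P^{-1}(h)+k^{-1}\log|G_\epsilon(t)|\xrightarrow{\ \mathbf P\ }0 .$$

In regimes I and II, the finite-dimensional distributions of $X_\epsilon(T\tau,h)-L$ therefore converge to those of $P^{-1}(h)-k^{-1}\log|G(\tau)|$. Since $|G(0)|^2$ is exponentially distributed, the one-time limit is a Gumbel law:

$$\mathbf P\{X_\epsilon(t,h)-L-P^{-1}(h)\le z\}\to\exp\big(-e^{-2kz}/\mathbf E|G(0)|^2\big).$$

The variance in (3.4) diverges as $\theta\uparrow\pi^2$. Regime III resolves this singularity. When $v=0$, we will see that $\Phi(y)=-y+d_*+o(1)$ at $-\infty$, for some $d_*\in\mathbb C$.

**Theorem 3.** *Consider regime III with $|\beta|\le\sqrt3$. Then $G_\epsilon(T\,\cdot)$ converges in distribution in $C([0,\infty);\mathbb C)$ to the stationary solution of*

$$dZ=\gamma\big(d_*-\eta^{-1}\log|Z|\big)Z\,d\tau+\Sigma\,dB,\qquad\Sigma^2=2\pi^2s^2|\gamma|^2b^2. \tag{3.6}$$

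*Here $B$ is a complex Brownian motion with $\mathbf E|B(\tau)|^2=\tau$. The density of $Z(0)$ on $\mathbb C$ is proportional to*

$$\exp\Big\{\frac{2|z|^2}{\Sigma^2}\Big(\operatorname{Re}(\gamma d_*)+\frac1{2\eta}-\frac{\log|z|}\eta\Big)\Big\}. \tag{3.7}$$

Decreasing $s$ by a fixed factor increases $\mu$ by an amount of order $L^{-3}$. As $s\to\infty$, (3.7) shows that $|Z|^2$, after rescaling, becomes exponential, and the Gumbel law returns. As $s\to0$, $|Z|$ concentrates at $e^{\eta\operatorname{Re}(\gamma d_*)}$ and the noise in (3.6) vanishes. The front then stops moving and the phase rotates uniformly. This agrees with the abrupt change reported in [2, 19].

## 4 Change of Coordinates and Auxiliary Statements

Substitute (3.1) into (1.1) and absorb the factor $e^{-i\Omega t-i\alpha kL}$ into the Brownian increments. We obtain

$$du=\big(\mathcal Lu-N(u)\big)dt+\epsilon e^{kL}\sum_jf_j\,dB_j, \tag{4.1}$$

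where

$$\mathcal L=\gamma(\partial_y^2+\delta)-v\partial_y,\qquad N(u)=\lambda e^{2ky}|u|^2u,\qquad f_j=e^{-k\bar\gamma x}\sigma_j(x).$$

By phase invariance, $u$ and the new noise are jointly stationary. Put $W=\epsilon e^{-k\bar\gamma y-i\Omega t}W^\circ$. All functions are extended by zero outside their intervals of definition. The formal limit of (4.1) is

$$u_t=\gamma u_{yy}-vu_y-N(u),\qquad(t,y)\in\mathbb R^2. \tag{4.2}$$

In regime I, fix $0<a<\min\{\kappa,\,v/(2|\gamma|^2)\}$ and set

$$w=e^{-2ay},\qquad\|f\|_H^2=\int w\,(|f|^2+|f'|^2).$$

In regimes II and III, set

$$w=1,\qquad\|f\|_H^2=\int_{\mathbb R}|f'|^2+\int_0^\infty|f|^2.$$

For $y\le0$ we have

$$|f(y)|\le Ce^{ay}\|f\|_H\ \text{ in I},\qquad|f(y)|\le C(1+|y|)^{1/2}\|f\|_H\ \text{ in II and III}. \tag{4.3}$$

Thus elements of $H$ are $o(m)$ at $-\infty$.

In regime III, let $\varphi(y)=\frac L\pi\sin\frac{\pi x}L$ on $(-L,0)$. Then $\|\varphi\|_{L^2}^2=T$ and $0\le\varphi\le\min(x,|y|)$. Also, $\varphi''+\delta\varphi$ is the unit Dirac mass at $y=0$, as a distribution on $(-L,\Lambda-L)$.

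**Lemma 4.** *There are processes $G_\epsilon,R_\epsilon,o_\epsilon$, jointly stationary with $u$, such that $u=G_\epsilon m+R_\epsilon+o_\epsilon$ and, at each time and for each $M$,*

$$\mathbf E\Big(|G_\epsilon|^2+\|R_\epsilon\|_H^2+\int we^{2ky}|u|^4\Big)\le C,\qquad\mathbf E\|o_\epsilon\|^2_{L^2(-M,M)}\to0, \tag{4.4}$$

$$\mathbf E\|e^{ky/2}(u-W)\|_{H^1}^2\le C,\qquad\mathbf E\sup_ye^{ky}|W|^2\to0. \tag{4.5}$$

*In regimes I and II, $G_\epsilon(T\,\cdot)$ has the Gaussian law (3.4). In regime III, $G_\epsilon=T^{-1}\int u\varphi$.*

**Lemma 5.** *There is $K_0=K_0(\alpha,\beta)$ with the following property. Let $\mu>0$, and let $A$ solve $A_t=\gamma A_{xx}-cA_x+\mu A-\lambda|A|^2A$ on $\mathbb R^2$, with $A\in L^4_{loc}$ and $A_x\in L^2_{loc}$. Then $|A|^2\le K_0\mu$, and $A$ has a modulus of continuity that depends only on the coefficients.*

The lemma applies to $e^{k\bar\gamma y+i\alpha\mu_0t}u$ when $u$ is a solution of (4.2) with the same local regularity.

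**Lemma 6.** *Assume (∗).*

*(a) Let $G$ be a bounded random variable. Let $u_1,u_2\in L^4_{loc}$ be random solutions of (4.2) with $\mathbf E\int_0^1\|u_i(t)-Gm\|_H^2dt<\infty$. If the law of $(u_1(t+\cdot),u_2(t+\cdot),G)$ does not depend on $t$, then $u_1=u_2$ almost surely.*

*(b) Let $u_1,u_2$ solve (3.5), with $u_i-g_im\in H$ for some $g_1,g_2\in\mathbb C$. If $u_1(0)=u_2(0)$, then $u_1=u_2$.*

## 5 Proof of Theorems 1–3

We begin with the equation for $G_\epsilon$ in regime III. Test (4.1) against $\varphi$. This is justified by smoothing the corner of $\varphi$, since $u$ is continuous in $y$. The process $Z_\epsilon(\tau)=G_\epsilon(T\tau)$ satisfies

$$dZ_\epsilon=\Theta_\epsilon(T\tau)\,d\tau+\Sigma_\epsilon\,dB,\qquad\Theta_\epsilon(t)=\gamma u(t,0)-\int N(u)\varphi\,dy, \tag{5.1}$$

where $\Sigma_\epsilon^2=2\pi^2s^2\mathcal Q(e^{-k\bar\gamma x}\varphi)\to\Sigma^2$. Hölder's inequality gives

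$$\int_{y<-M}|N(u)|\varphi\le C\Big(\int e^{2ky}|u|^4\Big)^{3/4}\Big(\int_{y<-M}e^{2ky}y^4\Big)^{1/4}. \tag{5.2}$$

Hence $\mathbf E|\Theta_\epsilon|^{4/3}\le C$ by Lemma 4.

Apply Itô's formula to $((\operatorname{Re}Z_\epsilon)^2+\rho^2)^{1/2}$. As a function of $\operatorname{Re}Z_\epsilon$, this is convex, its first derivative is bounded by $1$, and its second derivative is at least $c_0/\rho$ on $[-\rho,\rho]$. Stationarity gives $\mathbf P\{|Z_\epsilon(0)|\le\rho\}\le C\rho$.

Together with (3.4), these facts show that in all three regimes

$$\log|G_\epsilon(0)|\text{ is tight},\qquad\sup_{|t|\le M}\mathbf E|G_\epsilon(t)-G_\epsilon(0)|\to0. \tag{5.3}$$

### 5.1 Proof of Theorem 1

By Lemma 4, $o_\epsilon-W$ is bounded in probability in $H^1_{loc}$ and tends to zero in $L^2_{loc}$. Also $W\to0$ locally uniformly. Thus $o_\epsilon\to0$ locally uniformly, in probability. Now (3.2) follows from (4.3).

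Since $|A|=e^{ky}|u|$, (4.5) gives

$$\mathbf P\Big\{\sup_{y\le-M}|A(t,L+y)|\ge h\Big\}\le Ch^{-2}e^{-kM}. \tag{5.4}$$

Consider the event on which $|\log|G_\epsilon||$ and $\|R_\epsilon\|_H$ are at most $n$. Its probability is close to one for large $n$, uniformly in $\epsilon$. On this event, $|G_\epsilon m+R_\epsilon|/|G_\epsilon m|\to1$ uniformly as $y\to-\infty$. The logarithmic derivative of $e^{ky}|m(y)|$ tends to $k$ at $-\infty$.

Put $y_*=y_h-k^{-1}\log|G_\epsilon|$, and take $h$ small depending on $n$ and $\rho$. Then $e^{ky}|G_\epsilon m+R_\epsilon|$ is at most $he^{-k\rho/2}$ for $y\le y_*-\rho$. It is at least $he^{k\rho/2}$ at $y_*+\rho$. Use (5.4) on $y\le-M$, with $M$ large, and use $o_\epsilon\to0$ on $[-M,0]$. This proves (3.3). ∎

### 5.2 Proof of Theorem 2

*Compactness.* On a bounded rectangle of $\mathbb R^2$, Lemma 4 bounds $u$ in $L^4$ and $u-W$ in $L^2_tH^1_y$, in probability. By (2.3), $\partial_t(u-W)$ is bounded in probability in $L^{4/3}_tH^{-1}_y$. Sets with the last two bounds are relatively compact in $L^2_{t,y}$, by the Aubin–Lions theorem [16]. It follows that $(u_\epsilon,G_\epsilon(0))$ is tight in $L^3_{loc}(\mathbb R^2)\times\mathbb C$.

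Let $(u,G)$ be a limit point. Convergence in $L^3_{loc}$ lets us pass to the limit in the cubic term, so $u\in L^4_{loc}$ solves (4.2). By (5.3), $G\ne0$ almost surely, and the law of $(u(t+\cdot),G)$ does not depend on $t$. Lower semicontinuity and (4.4) give $\mathbf E\int_0^1\|u-Gm\|_H^2dt\le C$.

*Identification.* Condition on $|\log|G||\le n$ and apply Lemma 6(a) to $u$ and its time translates. We find that $u$ does not depend on $t$. Almost every sample is therefore a solution of (3.5) in $Gm+H$.

The transformation $f\mapsto gf(\cdot+k^{-1}\log|g|)$ preserves (3.5). It maps $g'm+H$ onto $gg'm+H$, because translations preserve $H$ and $m(\cdot+l)-m\in H$. Hence (3.5) has a solution $\Phi\in m+H$. Applying Lemma 6(a) again, $\Phi$ is unique and $u=\Phi_G$.

This holds for every limit point, so $u_\epsilon-\Phi_{G_\epsilon(0)}\to0$ in probability in $L^2_{loc}(\mathbb R^2)$. By (5.3),

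$$\int_0^1\mathbf E\big(1\wedge\|u_\epsilon(t)-\Phi_{G_\epsilon(t)}\|_{L^2(-M,M)}\big)dt\to0.$$

By stationarity the integrand does not depend on $t$. The bounds (4.5) upgrade this convergence to locally uniform convergence. This proves part 2.

*The profile.* Suppose that $P(y_1)=P(y_2)$. Since $|\Phi_g(0)|=P(k^{-1}\log|g|)$, we can choose $g_i$ with $|g_i|=e^{ky_i}$ and $\Phi_{g_1}(0)=\Phi_{g_2}(0)$. Lemma 6(b) gives $\Phi_{g_1}=\Phi_{g_2}$. Since $m\notin H$, this forces $g_1=g_2$.

Thus $P$ is injective. It is nonnegative and tends to $0$ at $-\infty$, so it is strictly increasing. By Lemma 5 it has a finite limit $r>0$.

The bounded function $e^{k\bar\gamma y}\Phi$ solves

$$\gamma A''-cA'+\mu_0\bar\gamma A-\lambda|A|^2A=0.$$

Its translates are therefore relatively compact in $C^2_{loc}$. Any limit at $+\infty$ is a solution of constant modulus $r$. The local wave number $q(y)$ of such a solution satisfies

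$$\gamma(iq'-q^2)-icq+\mu_0\bar\gamma-\lambda r^2=0.$$

Multiply by $\bar\gamma$ and take real parts. We see that $|\gamma|^2q^2+\alpha cq$ is constant, so $q$ is constant by continuity. The real and imaginary parts of the equation now read $r^2=\mu_0-q^2$ and $\alpha q^2+cq+\alpha\mu_0+\beta r^2=0$. Hence $q=q_*$ and $r=r_*$, which proves part 1.

Finally, $e^{ky}|\Phi_g(y)|=P(y+k^{-1}\log|g|)$. Part 3 follows from parts 1 and 2, together with (5.3) and (5.4). ∎

### 5.3 Proof of Theorem 3

Here $v=0$. By (3.5) and (4.3), $\Phi''$ decays exponentially at $-\infty$. Since $\Phi-m\in H$, we get $\Phi=-y+d_*+o(1)$, with an exponentially small error in $C^1$. Two integrations by parts give

$$\gamma\Phi_g(0)-\int_{-\infty}^0N(\Phi_g)\,|y|\,dy=\gamma g\,(d_*-\eta^{-1}\log|g|)=:\Theta(g).$$

We have $\varphi\to m$ locally uniformly. So part 2 of Theorem 2 and (5.2) show that $\Theta_\epsilon(0)-\Theta(G_\epsilon(0))\to0$ in probability. Both terms are bounded in $L^{4/3}(\mathbf P)$, so the convergence holds in $L^1(\mathbf P)$. By stationarity, for every $M$,

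$$\mathbf E\int_0^M|\Theta_\epsilon(T\tau)-\Theta(Z_\epsilon(\tau))|\,d\tau\to0.$$

The $L^{4/3}$ bound on the drift in (5.1) makes $Z_\epsilon$ tight. Every limit is a stationary weak solution of (3.6).

The drift $\Theta$, with $\Theta(0)=0$, is continuous and satisfies $\operatorname{Re}(\bar z\Theta(z))\le C$. Hence there is no explosion. By Girsanov's theorem, (3.6) is well posed in law and its transition probabilities are equivalent to Lebesgue measure. It therefore has at most one invariant law.

The generator is $\frac{\Sigma^2}4\Delta+\Theta\cdot\nabla$. For the density $p$ in (3.7), $\frac{\Sigma^2}4\nabla\log p$ equals the radial part of $\Theta$. The tangential part of $p\Theta$ is divergence free. Thus $p$ annihilates the generator on $C_c^\infty$. For a well-posed martingale problem with continuous coefficients, this implies invariance (Echeverría's theorem [10, Theorem 4.9.17]). ∎

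## 6 Proof of Lemma 4

We compare $u$ with the solution of a linear problem that has an absorbing boundary at $y=0$. The $L^2(\mathbf P)$ norm is denoted by $\|\cdot\|_2$.

### 6.1 The linear problem

In regimes I and II, $\mathcal L$ with Dirichlet conditions on $(-L,0)$ generates an exponentially stable semigroup. Let $Y$ be the stationary solution of $dY=\mathcal LY\,dt+\sum_jf_j\,dB_j$ on this interval.

**Lemma 7.** *We have*

$$\|Y(t,y)\|_2\le C(1+x)^{-1/4}\ \text{ in I},\qquad\|Y(t,y)\|_2\le\frac{C(1+|y|)}{L(1+x)}\ \text{ in II}. \tag{6.1}$$

*There is a process $G_\epsilon$, jointly stationary with the noise, such that $G_\epsilon(T\,\cdot)$ has the Gaussian law (3.4) and*

$$\|\epsilon e^{kL}Y(t,y)-G_\epsilon(t)m(y)\|_2\to0\quad\text{for each }y\le0.$$

**Proof.** For $\Gamma\in L^2(\mathbb R;\ell^2)$ with inverse Fourier transform $\check\Gamma$, put $I_t[\Gamma]=\sum_j\int\check\Gamma_j(t-t')\,dB_j(t')$. This is a stationary circular Gaussian process with covariance $\frac1{2\pi}\int e^{i\omega t}|\Gamma|^2d\omega$.

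We have $Y(t,y)=I_t[\Gamma(\cdot,y)]$, where $\Gamma_j(\omega,y)=\int_0^LK_\omega(x,x')f_j(x')\,dx'$ and $K_\omega$ is the kernel of $(i\omega-\mathcal L)^{-1}$. Put $\nu=v/(2\gamma)$ and $\xi^2=\nu^2-\delta+i\omega/\gamma$, with $\operatorname{Re}\xi\ge0$. Then

$$K_\omega(x,x')=e^{\nu(x-x')}\,\frac{\sinh(\xi(x\wedge x'))\,\sinh(\xi(L-x\vee x'))}{\gamma\,\xi\sinh(\xi L)}. \tag{6.2}$$

By (2.1), $|\Gamma|\le C\|K_\omega(x,x')e^{-kx'}\|_*$, with the norm taken in $x'$. Treating $x'\le x/2$ and $x'>x/2$ separately gives, for $r\ge0$,

$$\big\|(1+x')e^{-r|x-x'|-kx'}\big\|_*\le C(1+r)^{-1/2}\big(e^{-rx/4}+e^{-c_0x}\big). \tag{6.3}$$

Let $\mathbf b=(\int\sigma_j\psi)_j$, so that $|\mathbf b|=b$.

*Regime I.* The number $z=\nu-\xi$ solves $\gamma z^2-vz=i\omega$. Write $z=z_1+iz_2$ and take real parts:

$$|\gamma|^2z_1^2-vz_1=(z_2+\alpha z_1)^2.$$

Since $z_1\le\operatorname{Re}\nu=v/(2|\gamma|^2)$, this forces $z_1\le0$, with equality only at $\omega=0$. Near that point,

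$$z=-i\omega/v-\gamma\omega^2/v^3+O(|\omega|^3). \tag{6.4}$$

For large $|\omega|$ we have $\operatorname{Re}\xi\asymp|\omega|^{1/2}$, because $i/\gamma$ is not real. Therefore $\operatorname{Re}\xi-\operatorname{Re}\nu\ge c_0r$, where $r=\min(\omega^2,|\omega|^{1/2})$. From (6.2),

$$|K_\omega|\le C(1+|\omega|)^{-1/2}e^{-c_0r|x-x'|}.$$

By (6.3),

$$|\Gamma|^2\le C(1+|\omega|)^{-3/2}\big(e^{-c_0rx}+e^{-c_0x}\big). \tag{6.5}$$

Integration in $\omega$ gives (6.1).

Now fix $y$, $x'$ and $\omega'=T\omega$. By (6.2) and (6.4),

$$e^{i\omega L/v}K_\omega(L+y,x')e^{-k\bar\gamma x'}\to e^{-\gamma\omega'^2/v^3}m(y)\psi(x').$$

By dominated convergence, this also holds in the norm $\|\cdot\|_*$. Define

$$G_\epsilon(t)=L^{1/4}I_t\big[\mathbf b\,e^{-i\omega L/v-\gamma\omega^2L/v^3}\big].$$

Its covariance is given by (3.4). Write the mean-square error as an integral in $\omega'$. The integrand tends to zero boundedly on compact sets, and (6.5) makes the tails uniformly small. So the error tends to zero.

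*Regime II.* Put $r=(|\omega|+L^{-2})^{1/2}$, $\omega'=T\omega$ and $S=\xi L$. Then $S^2=i\omega'/\gamma-\theta$. The function $\sinh S/S$ has no zero for real $\omega'$, since $\theta<\pi^2$. Considering bounded and large $\omega'$ separately, we get

$$\operatorname{Re}\xi\ge c_0r-C/L,\qquad|\xi|+1/L\asymp r,\qquad|\sinh(\xi L)/\xi|\ge c_0r^{-1}e^{L\operatorname{Re}\xi}.$$

Also $|\sinh(\xi l)/\xi|\le C\min(l,1/r)\,e^{l\operatorname{Re}\xi}$ for $0\le l\le L$. Hence

$$|K_\omega|\le C\min(1,r|y|)\,\frac{1+x'}{1+r}\,e^{-c_0r|x-x'|},$$

and by (6.3),

$$|\Gamma|^2\le C\min(1,r^2y^2)(1+r)^{-3}\big(e^{-c_0rx}+e^{-c_0x}\big). \tag{6.6}$$

Integrating, with $d|\omega|=2r\,dr$, we obtain

$$\|Y\|_2\le C\min\big\{(1+x)^{-1},\,(1+|y|)(1+x)^{-2}\big\}.$$

Use the first bound for $x\le L/2$ and the second for $x>L/2$. This gives (6.1).

For fixed $y$ and $\omega'$, dominated convergence gives

$$LK_\omega(L+y,x')e^{-k\bar\gamma x'}\to m(y)\psi(x')\,S/\sinh S$$

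in the norm $\|\cdot\|_*$. Set $G_\epsilon(t)=L\,I_t[\mathbf b\,S/\sinh S]$, and conclude as before using (6.6). ∎

The same formula proves (2.2). The kernel for $W^\circ$ is (6.2) with $\nu=0$, $\xi^2=(1+i\omega)/\gamma$, and $\Lambda$ in place of $L$. With $r=(1+|\omega|)^{1/2}$, it satisfies $r|K_\omega|+|\partial_xK_\omega|\le Ce^{-c_0r|x-x'|}$. Thus $\|W^\circ(x)\|_2\le C$ and, for $|l|\le1$,

$$\|W^\circ(x+l)-W^\circ(x)\|_2^2\le C\int_1^\infty r^{-2}\min(1,r^2l^2)\,dr\le C|l|.$$

Gaussianity and Kolmogorov's criterion give (2.2).

### 6.2 The energy estimate

In regimes I and II, put $U=\epsilon e^{kL}Y$.

In regime III, let $Y$ be the linear solution with $\mathcal L$ replaced by $\gamma\partial_y^2$. It obeys the second bound in (6.1), taken with $\theta=0$. Remove its first mode by setting

$$U=sL^{3/2}\Big(Y-T^{-1}\varphi\int Y\varphi\Big).$$

Since $\|T^{-1}\int Y\varphi\|_2\le CL^{-2}$, we have

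$$\|U(t,y)\|_2\le CL^{1/2}\,\frac{1+|y|}{1+x}\le CL^{-1/2}(1+|y|)^2\qquad\text{in III}. \tag{6.7}$$

Here we used $L\le(1+x)(1+|y|)$. By the same inequality and Gaussianity, $\mathbf E|U|^4\le C(1+|y|)^8$ in every regime.

Fix a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $y\le-1$ and to $0$ on $y\ge-\frac12$. Define

$$V=\chi U+(1-\chi)W,\qquad\tilde u=u-V,\qquad J=\int we^{2ky}|\tilde u|^4.$$

By (2.2) and the choice $a<\kappa$, we have $\mathbf E\int we^{2ky}|V|^4\le C$. In regimes I and II the noise cancels:

$$d\tilde u=\big(\mathcal L\tilde u-N(u)+F_0+\partial_yF_1\big)dt. \tag{6.8}$$

The forcing consists of the commutator $[\mathcal L,\chi](U-W)$ and of $(1-\chi)$ times a first-order operator applied to $W$. So $F_0,F_1$ are supported in $y\ge-1$ and bounded there by $C(|U|+|W|)$. In particular, $\mathbf E\|F_i\|_{L^2}^2\le C$.

In regime III, the right side of (6.8) has the additional terms

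$$\gamma\delta\chi U\,dt+\chi\varphi\,d\mathcal M,\qquad d\mathcal M=sL^{3/2}T^{-1}\sum_j\Big(\int f_j\varphi\Big)dB_j. \tag{6.9}$$

For each fixed $\epsilon$, $\tilde u$ has a finite second moment in $H^1_0$. Indeed, $\tilde u=(u-W)-\chi(U-W)$. The last term solves a linear parabolic equation with $H^{-1}$ forcing and at most the smooth noise in (6.9).

We may therefore take expectations in the equation for $\frac12\int w|\tilde u|^2$. Its expected derivative is zero by stationarity. Put $\mathcal E(f)=-\operatorname{Re}\int w\bar f\mathcal Lf$, interpreted in the weak sense. By (2.4),

$$\mathbf E\big(\mathcal E(\tilde u)+J/16\big)\le C+\mathbf E|\mathcal F|, \tag{6.10}$$

where $\mathcal F$ is the pairing of the forcing with $w\tilde u$. In regime III the constant includes the Itô correction, which is at most $s^2L^3T^{-1}\mathcal Q(e^{-k\bar\gamma x}\varphi)\le C$.

Below, $\Xi$ denotes a random variable with $\mathbf E\,\Xi^2\le C$. In regimes I and II, put $R=\tilde u$ and $z=0$. Then $|\mathcal F|\le\Xi\|R\|_H$. We will show in all three regimes that

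$$\mathbf E\big(|z|^2+\|R\|_H^2+J\big)\le C. \tag{6.11}$$

*Regime I.* Integration by parts gives

$$\mathcal E(f)\ge\int w\big(|f'|^2-2|\gamma|a|f'||f|+va|f|^2\big). \tag{6.12}$$

This is at least $c_0\|f\|_H^2$, because $|\gamma|^2a<v$. So (6.10) implies (6.11).

*Regime II.* Now $\mathcal E(f)=\|f'\|_{L^2}^2-\delta\|f\|_{L^2}^2$. Suppose $f(-L)=0$. On $(-L,0)$ write $f=f_0+f(0)x/L$. Then $f_0$ vanishes at both ends, and $\|f_0'\|_{L^2}\le\|f'\|_{L^2}$. Poincaré's inequality gives

$$\|f\|_{L^2(-L,0)}\le\frac L\pi\|f'\|_{L^2}+\sqrt L\,|f(0)|. \tag{6.13}$$

Since $|f(0)|\le\|f\|_H$ and $\theta<\pi^2$, for large $L$ we get

$$\mathcal E(f)\ge c_0\|f\|_H^2-\|f\|^2_{L^2(0,\infty)}. \tag{6.14}$$

Put $n=\|\tilde u\|_{L^2(-1,\infty)}$. By Cauchy–Schwarz, $n^4\le CJ$. So any fixed multiple of $n^2$ is at most $J/32+C$, and (6.11) follows from (6.10).

*Regime III.* Write $\tilde u=z\varphi+R$ with $\int R\varphi=0$. Project the decomposition used for (6.13) orthogonally to $\varphi$. This gives (6.13) for $f=R$, with $L/(2\pi)$ in place of $L/\pi$. Hence (6.14) holds for $R$. Moreover,

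$$\mathcal E(\tilde u)=\mathcal E(R)-2\operatorname{Re}\big(z\overline{R(0)}\big).$$

Restricting the decomposition to $(-1,0)$ gives $|z|\le C(n+\|R\|_H)$. Since $R=\tilde u$ on $y>0$, we have $|R(0)|^2\le2n\|R\|_H$. By Young's inequality,

$$\mathcal E(\tilde u)\ge c_0\big(|z|^2+\|R\|_H^2\big)-Cn^2.$$

It remains to bound the drift in (6.9). Using $\int U\varphi=0$ and $|R(y)|\le\sqrt x\,\|R\|_H$, we find

$$\delta\Big|\int\chi U\,\overline{\tilde u}\Big|\le\delta|z|\int_{-1}^0|U|+\delta\|R\|_H\int_{-L}^0\sqrt x\,|U|.$$

By (6.7), the last integral has $L^2(\mathbf P)$ norm at most $CL^2$. Thus $|\mathcal F|\le\Xi(|z|+\|R\|_H)$, and (6.11) follows as in regime II.

### 6.3 End of the proof

In regimes I and II, put

$$R_\epsilon=R+G_\epsilon(\chi-1)m,\qquad o_\epsilon=\chi(U-G_\epsilon m)+(1-\chi)W.$$

Then (4.4) follows from (6.11) and Lemma 7.

In regime III, put $R_\epsilon=R$ and $o_\epsilon=V+z\varphi-G_\epsilon m$. Here

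$$G_\epsilon-z=T^{-1}\int(1-\chi)(W-U)\varphi\to0$$

in mean square. So (4.4) follows from (6.7) and (6.11).

Since $\epsilon^2e^{kL}\to0$, (2.2) gives the second claim in (4.5). For the first, test (2.3) against $e^{-ky}\overline{A^\circ}$. Using (2.4) and stationarity,

$$\mathbf E\int e^{-ky}\big(|A^\circ_x|^2+|A^\circ|^4\big)\le C\,\mathbf E\int e^{-ky}|A^\circ|^2+C\epsilon^2e^{kL}.$$

On $y<0$, the integrand on the right equals $e^{ky}|R+z\varphi+\chi(U-W)|^2$. Its expected integral is bounded, by (4.3), (6.11) and the bounds on $U$ and $W$. On $y>0$, use $C|A^\circ|^2\le\frac12|A^\circ|^4+C'$. We obtain $\mathbf E\|e^{-ky/2}A^\circ\|^2_{H^1}\le C$, which is equivalent to the first claim in (4.5). ∎

## 7 Proof of Lemmas 5 and 6

**Proof of Lemma 5.** Passing to a moving frame and rescaling, we may take $c=0$ and $\mu=1$. Let $\zeta$ be any translate of a fixed smooth cutoff. Testing against $\zeta^4\bar A$ gives

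$$\frac d{dt}\int\zeta^4|A|^2+\int\zeta^4\big(|A_x|^2+|A|^4\big)\le C.$$

So $E(t)=\int\zeta^4|A|^2$ satisfies $E'\le C-c_0E^2$ on all of $\mathbb R$. This forces $E^2\le C/c_0$, since otherwise $E$ would blow up backward in time.

Hence $A$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$, uniformly over rectangles of a fixed size. The inequality $\|f\|_{L^6}^6\le C\|f\|_{L^2}^4\|f\|_{H^1}^2$ then bounds the cubic term in $L^2_{t,x}$. Interior $L^2$ estimates for $\partial_t-\gamma\partial_x^2$ bound $A_t$ and $A_{xx}$ in $L^2_{t,x}$. In one space dimension this bounds a Hölder norm of $A$. ∎

**Proof of Lemma 6.** Put $D=u_1-u_2$. By Lemma 5, the functions $e^{ky}u_i$ are bounded, and

$$|N(u_1)-N(u_2)|\le3|\lambda|\max_i|e^{ky}u_i|^2\,|D|\le3|\lambda|K_0\mu_0|D|. \tag{7.1}$$

*Part (a) when $|\beta|\le\sqrt3$.* The derivative of $z\mapsto|z|^2z$ in the direction $l$, multiplied by $\bar l$, is $2|z|^2|l|^2+z^2\bar l^2$. This number lies in the sector $|\arg|\le\pi/6$, while $|\arg\lambda|\le\pi/3$. Integrating along the segment from $u_2$ to $u_1$ gives

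$$\operatorname{Re}\big((N(u_1)-N(u_2))\bar D\big)\ge0.$$

Let $\zeta$ be a cutoff equal to $1$ on $[-M,M]$, supported in $[-2M,2M]$, with $|\zeta'|\le C/M$. Test the equation for $D$ against $\zeta^2w\bar D$, integrate over $t\in[0,1]$, and take expectations. The time derivative contributes zero by stationarity.

In regime I, let $M\to\infty$ and use (6.12). We get $\mathbf E\int_0^1\|D\|_H^2dt=0$.

In regimes II and III, (4.3) bounds the term containing $\zeta'$ by

$$\frac CM\|D\|_{L^2(-2M,2M)}\|D_y\|_{L^2(|y|>M)}\le C\|D\|_H\|D_y\|_{L^2(|y|>M)}.$$

Its expected time integral tends to zero. Hence $D_y=0$. Since $D\in L^2(0,\infty)$, we get $D=0$.

*Part (a) when $\mu$ is small.* We are in regime I. First we show that $e^{ky}u_i$ is uniformly small far upstream.

The function $R=u_i-Gm$ solves $R_t=\mathcal LR-N(u_i)+G\mathcal Lm$, and $\mathcal Lm$ is $v$ times the Dirac mass at $0$. By (2.4) and (6.12),

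$$\frac d{dt}\int w|R|^2\le-c_0\int w|R|^2+C(1+|G|^4).$$

The process $\int w|R|^2$ is stationary and $G$ is bounded. Integrating from the distant past, we see that this process is bounded by a deterministic constant. Consequently $\int_{y-1}^y|e^{ky'}u_i|^2dy'\to0$ as $y\to-\infty$, uniformly in time and in the sample. By the uniform continuity in Lemma 5, the same is true of $|e^{ky}u_i|$.

Choose $M_0$ so that

$$3|\lambda|\max_i|e^{ky}u_i|^2<va-|\gamma|^2a^2\quad\text{for }y\le-M_0.$$

Let $\tilde a=a$ on $y\le-M_0$, and $\tilde a=v/(2|\gamma|^2)$ on $y>-M_0$. Let $\tilde w$ be the continuous weight with $\tilde w'=-2\tilde a\tilde w$ and $\tilde w=w$ on $y\le-M_0$. Then $\tilde w\le w$.

Inequality (6.12) remains valid with $\tilde w,\tilde a$ in place of $w,a$. Its right side is at least $\int\tilde w\,(v\tilde a-|\gamma|^2\tilde a^2)|f|^2$. On $y>-M_0$ the coefficient equals $\mu_a-\mu$, which exceeds $3|\lambda|K_0\mu$ by (∗). So the coefficient exceeds the Lipschitz factor in (7.1) everywhere. Testing against $\zeta^2\tilde w\bar D$ as before gives $D=0$.

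*Part (b).* Since $D(0)=0$, the same computations can be made on $y>0$ alone, with no boundary term. When $\mu$ is small, use the weight $e^{-vy/|\gamma|^2}$ there. They give $D=0$ on $y>0$. Uniqueness for the ordinary differential equation (3.5) then gives $D\equiv0$. ∎

## 8 Conclusion

Theorem 1 determines the location and statistics of the leading edge throughout the convective range, with no assumption on the stability of the pattern behind it. Theorems 2 and 3 identify the full front and the onset of coherence under Condition (∗).

Three questions are not settled here. When (∗) fails, we do not know whether the limiting front is still determined by $G$. Our results concern bounded distances from the front, so they do not describe a possible breakdown into turbulence farther downstream. Finally, we have not treated the scalings between the three regimes, or values of $\mu$ beyond the window of regime III.
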